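\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eu}{\mathrm e}

\title{Matchings under distance constraints: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  In the \emph{$d$-distance $b$-matching problem}, one class of a bipartite graph is ordered, and we look for a heaviest $b$-matching in which ordered nodes with a common partner are at least $d$ positions apart.
  Madarasi proved that already the unweighted $d$-distance matching problem is APX-hard, and bounded the integrality gap of the natural relaxation.
  We give simpler proofs of the hardness theorem and of the non-cyclic bound $2-\frac2d$.

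  The hardness proof needs no gadget.
  The hard instance is the incidence graph of a $2$-regular instance of $3$-dimensional matching, and the two optima differ by exactly the number of triples.
  This also raises the inapproximability threshold from $\frac{950}{949}$ to $\frac{475}{474}$.
  In the proof of the bound $2-\frac2d$, a single rule for signing the constraints replaces the construction of a network matrix.
\end{abstract}

\section{Introduction}

Let $G=(S,T;E)$ be a simple bipartite graph with $S=\{s_1,\dots,s_n\}$, let $d$ be a positive integer, and let $b:S\cup T\to\Z_+\cup\{\infty\}$.
A set $M\subseteq E$ is a \emph{$d$-distance $b$-matching} if it has at most $b(v)$ edges at every node $v$, and any two distinct edges $s_it,s_jt\in M$ satisfy $|i-j|\ge d$.
The \emph{cyclic} version also demands $|i-j|\le n-d$.
The task is to maximize $w(M)$ for given weights $w:E\to\R$, or $|M|$ in the \emph{unweighted} case.
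If $b$ is $1$ on $S$ and $\infty$ on $T$, then we speak of \emph{$d$-distance matchings}.
One may think of $S$ as consecutive shifts and of $T$ as workers who must rest for $d-1$ shifts after each one they take.

A close relative is the \emph{double matching problem}.
Here $S=S_1\cup S_2$ is unordered, and $M\subseteq E$ is feasible if, for $i=1,2$, its edges incident to $S_i$ form a matching.

\paragraph{Previous work}
Madarasi~\cite{M1} introduced $d$-distance matchings and proved NP-hardness by way of double matchings.
The weighted problem and the unweighted cyclic problem are hard to approximate within any factor below $\frac{760}{759}$~\cite{MS}.
The unweighted non-cyclic case was settled in~\cite[Theorems~3 and~4]{M2} with threshold $\frac{950}{949}$, which is also the threshold used in the recent work of Juh\'asz and Madarasi~\cite{JM}.
That proof starts from $2$-regular $3$-dimensional matching and replaces every triple by a gadget, due to S.~H.~T\'oth, with three new nodes and five edges.
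It then brings a given solution into a normal form on each gadget.

The other principal result of~\cite{M2} for a given order of $S$ concerns the integrality gap.
The gap is at most $2-\frac1d$ in the cyclic case if $2d-1$ divides $n$, and at most $2-\frac2d$ in the non-cyclic case if $d\ge2$ and $b$ is infinite on $T$~\cite[Theorems~1 and~2]{M2}.
Both proofs discard nodes of $S$ periodically and average over the shifts, in the manner of Baker~\cite{Baker} and Hochbaum and Maass~\cite{HM}; see also~\cite{MMNZZ} for temporal matchings.
Most of the work for the bound $2-\frac2d$ goes into representing the remaining constraints by a directed tree, first for some of the columns and then for the rest.

\paragraph{Our results}
We prove Theorems~1--4 of~\cite{M2} in full, under the same numbers.
The separate problem of choosing the order of $S$, also studied there, is not considered.

Our main contribution is the proof of APX-hardness in Section~\ref{sec:hard}, which can be read on its own.
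It has no gadget and no normalization step, and it gives the larger threshold $\frac{475}{474}$.
Its only outside ingredient is the theorem on $3$-dimensional matching from which~\cite{M2} also starts.
The graph we use is not new: it is what the NP-hardness reduction of~\cite{M1} produces on $2$-regular inputs, and it is a contraction of the graph in~\cite{M2}.
The difference lies in how a solution is read.
The reduction of~\cite{M1} selects the triples that are \emph{not} matched into $S_1\cap S_2$, and treats perfect solutions only.
We select those that \emph{are}, and obtain an exact formula for the optimum.

In Section~\ref{sec:gap}, we keep the periodic subgraphs of~\cite{M2} and prove integrality by signing the constraints from left to right.
This reduces the main step of the bound $2-\frac2d$ to one paragraph.
The cyclic bound already had a short proof, and is included for completeness.
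We also observe that standard randomized rounding gives a second proof of the non-cyclic gap bound for $d\ge5$, with a better constant and for every $b$.

\paragraph{Notation}
The set of edges at a node $v$ is $\Delta(v)$.
For $x\in\R^E$ and $A\subseteq E$, we write $x(A)=\sum_{e\in A}x_e$.
For $I\subseteq S$ and $t\in T$, the sum of $x$ over the edges between $I$ and $t$ is $x(I,t)$.
A \emph{window} is a set of at most $d$ consecutive nodes of $S$, understood cyclically in the cyclic case.
An \emph{$\alpha$-approximation algorithm} runs in polynomial time and returns a solution worth at least $1/\alpha$ times the optimum.

\section{Integrality gap and approximation algorithms}\label{sec:gap}

The natural relaxation of the problem is
\begin{equation}\label{lp}\tag{LP}
  \begin{aligned}
    \max\ \ & wx \\
    \text{s.t.}\ \ & x\in\R_+^E,\\
    & x(\Delta(v))\le b(v) && \text{for all } v\in S\cup T,\\
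    & x(I,t)\le 1 && \text{for all windows $I$ and all } t\in T.
  \end{aligned}
\end{equation}
Its integer points are the characteristic vectors of the (cyclic) $d$-distance $b$-matchings.%
\footnote{This is (LP1), respectively (LP1'), of~\cite{M2}. The index range printed in (LP1) omits the last window, which has to be included for the integer points to be feasible.}

We use Ghouila-Houri's criterion~\cite{GH}, \cite[Theorem~19.3]{Sch}: a matrix is totally unimodular if and only if, for every set $R$ of rows, the rows in $R$ can be given signs so that their signed sum has all entries in $\{-1,0,1\}$.
If $A$ is totally unimodular and $c$ is integer, then the vertices of $\{x\ge0:Ax\le c\}$ are integer~\cite[Chapter~19]{Sch}.
An optimal vertex of such a polytope can be found in polynomial time by linear programming.

Fix a period $p\ge d$.
For $r\in\{0,\dots,p-1\}$, call $s_i$ \emph{active} if $(i-r)\bmod p<d$, and let $G_r$ arise from $G$ by deleting the edges at inactive nodes.
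Thus \emph{blocks} of $d$ active nodes alternate with gaps of $p-d$ inactive nodes.
In the non-cyclic case, the first and the last block may be cut short by the ends of $S$.
The following is the averaging step of~\cite{M2}.

\begin{lemma}\label{lem:avg}
  Suppose that the polytope of~\eqref{lp} is integer for each of $G_0,\dots,G_{p-1}$, and take an optimal vertex for each.
  The best of these is a feasible integer solution for $G$ of weight at least $\frac dp$ times the optimum of~\eqref{lp} for $G$.
\end{lemma}
\begin{proof}
  Let $x$ be optimal for $G$.
  Its restriction to $G_r$ is feasible for $G_r$.
  Every node of $S$ is active for exactly $d$ values of $r$, so the $p$ restrictions have total weight $d\cdot wx$.
  One of them has weight at least $\frac dp\,wx$, and hence so does the corresponding optimal vertex.
\end{proof}

\begin{theorem}\label{thm:cyclic}
  On cyclic instances in which $2d-1$ divides $n$, the integrality gap of~\eqref{lp} is at most $2-\frac1d$, and there is a $(2-\frac1d)$-approximation algorithm.
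  For every $d$, some such instance has gap exactly $2-\frac1d$.
\end{theorem}
\begin{proof}
  Take $p=2d-1$.
  Every block is a window and no window meets two blocks.
  Hence the window constraints for $G_r$ are equivalent to $x(B,t)\le1$ for all blocks $B$ and all $t\in T$.
  Given a set $R$ of rows of this system, give the degree rows of $S$ the sign $-1$ and those of $T$ the sign $+1$.
  Give the block rows of $t$ the sign $-1$ if the degree row of $t$ is in $R$, and $+1$ otherwise.
  In the first case, the sum in a column $st$ is $1$ minus at most two ones.
  In the second case, it has at most one term of each sign.
  So the matrix is totally unimodular, and Lemma~\ref{lem:avg} applies.

  For tightness, join a single node $t$ to all of $s_1,\dots,s_{2d-1}$, with $w\equiv1$, $b=1$ on $S$ and $b(t)=\infty$.
  Any two edges conflict, whereas $x\equiv\frac1d$ is feasible and has value $2-\frac1d$.
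\end{proof}

\begin{theorem}\label{thm:noncyclic}
  On non-cyclic instances with $d\ge2$ and $b(t)=\infty$ for every $t\in T$, the integrality gap of~\eqref{lp} is at most $2-\frac2d$, and there is a $(2-\frac2d)$-approximation algorithm.
\end{theorem}
\begin{proof}
  All values $d\ge n$ give the same program, so assume $d\le\max\{n,2\}$.
  Take $p=2d-2$.
  By Lemma~\ref{lem:avg}, it suffices to show that the polytope is integer for each $G_r$.

  The last node of a block and the first node of the next one are at distance $d-1$; call such a pair a \emph{link}.
  Every block and every link lies in a window.
  Conversely, the active nodes of a window lie in one block or form a link.
  List the blocks and links from left to right as $W_1,\dots,W_k$.
  Consecutive sets share exactly one node, and all other pairs are disjoint because $d\ge2$.
  Apart from non-negativity, the constraints for $G_r$ are therefore equivalent to
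  \[
    x(\Delta(s))\le b(s)\quad(s\text{ active}),
    \qquad
    x(W_j,t)\le1\quad(1\le j\le k,\ t\in T).
  \]

  Let $R$ be a set of these rows.
  Put $\sigma_1=1$ and
  \[
    \sigma_{j+1}=
    \begin{cases}
      \phantom{-}\sigma_j & \text{if the degree row of the node in $W_j\cap W_{j+1}$ is in $R$,}\\
      -\sigma_j & \text{otherwise.}
    \end{cases}
  \]
  Among the rows in $R$, give $(W_j,t)$ the sign $\sigma_j$, and give the degree row of $s\in W_j$ the sign $-\sigma_j$.
  The latter is well defined by the choice of $\sigma$.
  A column $st$ meets the degree row of $s$ and at most two other rows.
  If the degree row is in $R$, then the other rows in $R$ have the sign opposite to it.
  If it is not, then the column meets at most two rows of $R$, and if it meets two, their signs are opposite.
  Either way the sum lies in $\{-1,0,1\}$, so the matrix is totally unimodular.
\end{proof}

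For $d\ge5$ we have $\frac{\eu}{\eu-1}<\frac85\le2-\frac2d$, so the gap bound also follows from the next statement, which is not used elsewhere.
Its proof combines systematic sampling~\cite{Madow} with the independent rounding of Fleischer, Goemans, Mirrokni and Sviridenko~\cite{FGMS}.
When $b=1$ on $S$, it is essentially a special case of their result on separable assignment.
Similar random offsets are used for blocking bandits in~\cite{PC}.

\begin{proposition}\label{prop:round}
  In the non-cyclic case, the integrality gap of~\eqref{lp} is at most $\frac{\eu}{\eu-1}$ for all $b$ and $d$.
\end{proposition}
\begin{proof}
  Delete the edges of negative weight, and let $x$ be optimal.
  For each $t\in T$, lay half-open intervals of lengths $x_{st}$ end to end in the order of $S$.
  Choose $\theta_t\in[0,1)$ uniformly and independently, and \emph{propose} $st$ if its interval meets $\theta_t+\Z$.
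  This has probability $x_{st}$.
  A half-open interval of length at most $k\in\Z_+$ contains at most $k$ points of $\theta_t+\Z$, so the proposed edges satisfy the window and degree constraints at $t$.
  Let each $s\in S$ keep its $b(s)$ heaviest proposed edges, or all of them if there are fewer.
  The result is feasible.

  Fix $s\in S$ and $\lambda\ge0$, and let $A$ be the set of edges at $s$ of weight above $\lambda$.
  We claim that in expectation at least $(1-1/\eu)\,x(A)$ edges of $A$ are kept.
  This is clear if $k=b(s)$ is $0$ or $\infty$.
  Otherwise, throw each proposed edge of $A$ into one of $k$ boxes, uniformly and independently.
  The number of kept edges of $A$ is at least the number of occupied boxes.
  The proposals at $s$ are independent, so the latter number has expectation
  \[
    k\Bigl(1-\prod_{st\in A}\bigl(1-\tfrac{x_{st}}{k}\bigr)\Bigr)
    \ge k\bigl(1-\eu^{-x(A)/k}\bigr)
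    \ge\bigl(1-\tfrac1\eu\bigr)x(A),
  \]
  where the last step uses concavity and $x(A)\le k$.
  Integrating over $\lambda$ and summing over $s$ shows that the expected weight kept is at least $(1-1/\eu)\,wx$.
\end{proof}

\begin{remark}\label{rem:five}
  For $d=2$, the assumption on $b$ in Theorem~\ref{thm:noncyclic} cannot be dropped, contrary to the observation that follows the theorem in~\cite{M2}.
  Let $n=3$ and $T=\{t,t'\}$, with $b(t')=2$ and $b=1$ elsewhere.
  Take the edges $s_1t,\ s_3t,\ s_3t',\ s_2t',\ s_1t'$.
  Cyclically consecutive edges of this list conflict, so at most two can be chosen.
  However, $x\equiv\frac12$ is feasible and has value $\frac52$.
\end{remark}

\section{Hardness of approximation}\label{sec:hard}

An instance of \emph{$3$-dimensional matching} consists of disjoint sets $X,Y,Z$ and a set of triples $\mathcal E\subseteq X\times Y\times Z$.
It asks for a largest family of pairwise disjoint triples; let $\nu$ be the size of such a family.
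The instance is \emph{$2$-regular} if every element lies in exactly two triples.
Chleb\'ik and Chleb\'ikov\'a~\cite{CC} proved that on $2$-regular instances the problem is NP-hard to approximate within any constant factor below $\frac{95}{94}$.

\begin{theorem}\label{thm:double}
  For every constant $1\le\alpha<\frac{475}{474}$, it is NP-hard to approximate the unweighted double matching problem within a factor of $\alpha$.
  This holds even if all degrees are two in $S$ and three in $T$.
\end{theorem}
\begin{proof}
  Take a $2$-regular instance, so that $|X|=|Y|=|Z|=q$ and $|\mathcal E|=2q$ for some $q$.
  Let $G$ be its incidence graph: $S=X\cup Y\cup Z$, $T=\mathcal E$, and each triple is adjacent to its three elements.
  Put $S_1=X\cup Y$ and $S_2=Y\cup Z$.
  An edge set $M$ is a double matching exactly when
  \begin{equation}\label{eq:feas}\tag{$*$}
    \parbox{0.8\linewidth}{every element has at most one edge in $M$, and a triple joined by $M$ to its element in $Y$ has no other edge in $M$.}
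  \end{equation}
  We show that the maximum size of a double matching is
  \begin{equation}\label{eq:opt}
    \mathrm{OPT}=2q+\nu .
  \end{equation}

  Given a family $F$ of disjoint triples, join each triple of $F$ to its element in $Y$.
  Each of the $2q$ elements of $X\cup Z$ lies in two triples, at most one of which is in $F$; join it to one outside $F$.
  This is a double matching of size $2q+|F|$.

  Conversely, given a double matching $M$, let $F_0$ be the set of triples that $M$ joins to $Y$, and let $U$ be the set of elements of $X\cup Z$ that $M$ leaves uncovered.
  Then $|M|=|F_0|+2q-|U|$.
  By~\eqref{eq:feas}, no two triples of $F_0$ share an element of $Y$.
  If two of them share $u\in X\cup Z$, then they are the only neighbors of $u$, so $u\in U$ by~\eqref{eq:feas}.
  Deleting one of the two triples for each such $u$ gives, in polynomial time, a family $F$ of disjoint triples with
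  \begin{equation}\label{eq:back}
    |F|\ge|F_0|-|U|=|M|-2q.
  \end{equation}
  This proves~\eqref{eq:opt}.

  A triple meets at most three others, so greedy selection gives $\nu\ge 2q/4$, and hence $\mathrm{OPT}\le5\nu$.
  Now let $|M|\ge\mathrm{OPT}/\alpha$, and put $\delta=1-\frac1\alpha<\frac1{475}$.
  By~\eqref{eq:opt} and~\eqref{eq:back},
  \[
    |F|\ \ge\ (1-\delta)\,\mathrm{OPT}-2q\ =\ \nu-\delta\,\mathrm{OPT}\ \ge\ (1-5\delta)\,\nu .
  \]
  Since $1-5\delta>\frac{94}{95}$, finding such a family $F$ is NP-hard.
\end{proof}

The same graph works for distance matchings once its nodes are spaced out, much as in~\cite{M1,MS}.
As in those papers and in~\cite{M2}, the distance $d$ is part of the input.

\begin{theorem}\label{thm:distance}
  For every constant $1\le\alpha<\frac{475}{474}$, it is NP-hard to approximate the unweighted $d$-distance matching problem within a factor of $\alpha$.
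  This holds for both the non-cyclic and the cyclic version, even on graphs of maximum degree three.
\end{theorem}
\begin{proof}
  In the graph above, add isolated nodes to $S$ and order it as
  \[
    X,\quad q\text{ isolated nodes},\quad Y,\quad q\text{ isolated nodes},\quad Z,\quad 3q\text{ isolated nodes}.
  \]
  Thus $n=8q$; let $d=3q$.
  The position of a node of $Y$ differs by less than $d$ from that of any node of $X\cup Z$.
  The positions of a node of $X$ and a node of $Z$ differ by more than $3q=d$ and by less than $5q=n-d$.
  In both versions, the $d$-distance matchings are therefore exactly the sets satisfying~\eqref{eq:feas}, and the proof of Theorem~\ref{thm:double} applies.
\end{proof}

\section{Open questions}

The exact integrality gap in the non-cyclic case is not determined here; by Proposition~\ref{prop:round}, it is smaller than $2-\frac2d$ for $d\ge5$.
With finite degree bounds on $T$, the bound $2-\frac2d$ holds for $d\ge5$ and fails for $d=2$ by Remark~\ref{rem:five}.
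Does it hold for $d=3$ and $d=4$?

For unweighted $d$-distance matchings, a wide range remains between the threshold of Theorem~\ref{thm:distance} and the ratio $\frac32+\varepsilon$ achieved by local search~\cite{M1}.

\end{document}
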